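\documentclass[12pt,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{defn}[thm]{{\sc Definition}}
\newtheorem{question}[thm]{{\sc Question}}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1.\quad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Torsion freeness for Abelian fibrations]{Torsion freeness of higher
direct images for Abelian fibrations in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Koll\'ar's torsion freeness theorem holds in positive and mixed
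characteristic for an equidimensional Abelian fibration with regular total
space and relatively trivial canonical bundle, provided that $(n+1)d$ is
invertible. Here $n$ is the dimension of the generic fibre and $d$ is the
degree of a line bundle on it. Under the same condition, it follows that
there are no wild fibres over a regular base, and that Matsushita's formula
for Lagrangian fibrations holds in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

The morphisms studied in this paper are the following.

\begin{defn}
Let $B$ be an integral normal excellent scheme with a dualizing complex. A
projective surjective morphism $f:X\to B$ from an integral normal scheme is
called an Abelian fibration of relative dimension $n$ if its generic fibre
$X_\eta$ is a torsor under an Abelian variety of dimension $n\ge 1$. It is
equidimensional if every fibre has dimension $n$. The degree of a line bundle
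$L$ on $X$ is the intersection number $(L^n\cdot X_\eta)$.
\end{defn}

\noindent
In characteristic zero, if $X$ is smooth, the sheaves $R^if_*\omega_X$ are
torsion free by Koll\'ar \cite{Ko1,Ko2}. In characteristic $p$ this fails
already for elliptic surfaces, because of wild fibres \cite{BM}. For a family
of curves over a discrete valuation ring, Raynaud \cite{Ra} proved that no
torsion occurs if the multiplicity of the closed fibre is prime to $p$. We
consider the problem of finding such a criterion when the fibres and the base
have arbitrary dimension.

We say that a normal Gorenstein scheme $X$ has {\it canonical
singularities\/} if local generators of $\omega_X$ remain regular on every
normal projective birational model over $X$. Regular schemes have this
property \cite[\S4]{LT}.

\begin{thm}\label{main}
Let $f:X\to B$ be an equidimensional Abelian fibration of relative dimension
$n$, where $X$ is regular or, more generally, Gorenstein with canonical
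singularities. Assume that $\omega_X^{\otimes r}$ is trivial locally over
$B$, that $X$ carries a line bundle of degree $d$, and that $(n+1)dr$ is
invertible on $B$. Then
$$
R^if_*\cO_X \quad\mbox{and}\quad R^if_*\omega_X \qquad (0\le i\le n)
$$
are maximal Cohen--Macaulay sheaves. In particular they are torsion free, and
$B$ is Cohen--Macaulay. Over each local ring of $B$, the complexes
$Rf_*\cO_X$ and $Rf_*\omega_X$ are the direct sums of their shifted
cohomology modules.
\end{thm}

\begin{cor}\label{wild}
If moreover $B$ is regular, then $R^if_*\cO_X$ is locally free and commutes
with base change. Every scheme-theoretic fibre $X_b$ satisfies
$h^i(X_b,\cO_{X_b})=\binom ni$, and its Picard scheme is smooth of dimension
$n$.
\end{cor}

\head{Remark 1}
Koll\'ar's theorem was extended to excellent ${\mathbb Q}$-schemes by Murayama
\cite{Mu}. For $n\ge2$, the earlier results in characteristic $p$ which we
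know use an explicit description of the singular fibres. They concern toroidal
compactifications \cite[Chapter VI]{FC} and compactified Jacobians of reduced
locally planar curves \cite{Ar,MRV}. Spreading out from characteristic zero
applies only to liftable fibrations, and gives no bound for $p$. In Theorem
\ref{main} the fibres may be non-reduced, the discriminant is arbitrary, and
no lifting or Frobenius splitting is assumed.

\head{Example 1}
The condition on $d$ cannot be dropped in any characteristic $p>0$ (compare
\cite{KU}). Let $E$ be an ordinary elliptic curve over an algebraically closed
field and let $C$ be the smooth projective curve $y^p-y=x^{p-1}$. The group
${\mathbb Z}/p$ acts freely on $E\times C$, by a translation of order $p$ and
by $y\mapsto y+1$. Let $f:X\to\bP^1$ be the quotient, fibred by $x$. Its fibre
over $\infty$ is a multiple fibre $pF$. The invariant form $x^{p-3}dx$
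generates $\omega_C$ at infinity, so $\omega_X$ is trivial locally over
$\bP^1$. If $R^1f_*\cO_X$ were torsion free, the canonical bundle formula
\cite{BM} would give $\omega_X\cong\cO_X((p-1)F)$ over a neighbourhood of
$\infty$, and this bundle is not trivial there. Here every degree is divisible
by $p$.

\medskip

Let $k$ be an algebraically closed field and let $X$ be a smooth variety of
dimension $2n$ over $k$ with a nondegenerate $2$-form $\sigma$. By a
{\it Lagrangian fibration\/} we mean an equidimensional Abelian fibration
$f:X\to B$ over a normal variety of dimension $n$ such that $\sigma$ restricts
to zero on the generic fibre.

\begin{thm}\label{lagrangian}
Let $f:X\to B$ be a Lagrangian fibration. Assume that $X$ carries a line
bundle of degree $d$ with $(n+1)d\ne0$ in $k$. Then $R^if_*\cO_X$ is
isomorphic to the reflexive hull of $\Omega^i_B$. If $B$ is smooth, then
$$
Rf_*\cO_X\cong\bigoplus_{i=0}^n\Omega^i_B[-i].
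$$
\end{thm}

\head{Remark 2}
Over ${\mathbb C}$ this is a theorem of Matsushita \cite{Ma}, extended to
singular bases by Ou \cite{Ou} and to non-compact K\"ahler manifolds by
Schnell \cite{Sch}. Those proofs use Hodge theory. Since
$d=n!\,\chi(X_\eta,L)$, our hypothesis in characteristic $p$ means that
$p>n+1$ and that $L$ defines a separable isogeny.

\begin{cor}\label{projective}
In Theorem \ref{lagrangian}, suppose that $B=\bP^n$. Then $h^q(X,\cO_X)$ is
$1$ for $q=0,2,\dots,2n$ and is $0$ otherwise. Moreover $f$ extends to every
flat proper deformation of the pair $(X,f^*\cO(1))$ over a Noetherian local
ring with residue field $k$, of equal or mixed characteristic.
\end{cor}

\head{Example 2}
Let $f:X\to{\mathbb A}^n$ be the Hitchin fibration for stable Higgs bundles
of rank $N$ and degree prime to $N$ on a curve $C$ of genus $g\ge2$ over $k$
\cite{Hi,Ni}. Here $n=N^2(g-1)+1$. Assume that $p>n+1$. The generic fibre is
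$\Pic^e(\Sigma)$ for some $e$, where $\pi:\Sigma\to C$ is the generic spectral
curve. For $c\in C(k)$, the map
$M\mapsto M^{\otimes N}\otimes\pi^*\cO(-ec)$ sends it to the Jacobian of
$\Sigma$. Pulling back twice the principal polarization and extending to $X$,
we get a line bundle of degree $(2N^2)^nn!$. Hence
$R^if_*\cO_X\cong\Omega^i_{{\mathbb A}^n}$ over the whole base, including the
locus of non-reduced spectral curves.

\head{Remark 3}
Our method says nothing about the primes $p\le n+1$, and it uses
equidimensionality in an essential way. In particular we leave the following
open.

\begin{question}
Does Theorem \ref{lagrangian} hold for $p\le n+1$ if $X$ has a line bundle
$L$ with $\chi(X_\eta,L)$ prime to $p$?
\end{question}

\head{Remark 4}
A correspondence on $X_\eta$ acts both on $Rf_*\cO_X$ and on $Rf_*\omega_X$.
This idea is due to Chatzistamatiou and R\"ulling \cite{CR1,CR2}; we prove the
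version that we need directly. When $\omega_X$ is trivial, we compare the two
actions on the graphs of multiplication by $1,\dots,n+1$. The comparison shows
that the $s$-th component of the diagonal factors both through a complex in
degrees $\le s$ and through a complex in degrees $\ge s$. The cycles involved
are integral forms of those in \cite{Bl,Be,Ku}. The passage from a splitting
and duality to a bound on depth goes back to \cite[\S3]{Ko2}.

\medskip

Section 2 attaches pairings to correspondences. Section 3 contains the proofs
of the theorems and corollaries above. They rely on an identity between
zero-cycles on an Abelian variety, which is established in Section 4.

\section{Preliminary}

In this section $(R,{\mathfrak m})$ is an excellent normal local domain with
fraction field $K$ and a dualizing complex $\omega_R^\bullet$. We normalize it
by $\omega_R^\bullet\otimes K=K$, so that it lies in degrees $\ge0$. We put
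$D(-)=R\Hom_R(-,\omega_R^\bullet)$. A {\it model\/} is an integral normal
projective $R$-scheme which dominates $\Spec R$.

We use Grothendieck duality \cite{Ha} as follows. For a projective $R$-scheme
$Z$, let $\omega_Z^\bullet$ be the exceptional inverse image of
$\omega_R^\bullet$. If $Z$ is a model whose generic fibre has dimension $e$,
then $\omega_Z^\bullet$ lies in degrees $\ge-e$, the sheaf
$\omega_Z={\mathcal H}^{-e}(\omega_Z^\bullet)$ is reflexive of rank one, and
\begin{equation}\label{duality}
H^0(Z,\omega_Z)=\Hom_R\bigl(R\Gamma(Z,\cO_Z),\omega_R^\bullet[-e]\bigr).
\end{equation}

Let $g:Z\to T$ be a dominant generically finite morphism of models. The
generic stalk of $\omega_Z$ is the space of $K(T)$-linear maps from $K(Z)$ to
the generic stalk of $\omega_T$. For a rational section $\varphi$ of
$\omega_T$, we define $g^*\varphi$ to be the map
$a\mapsto\Tr_{K(Z)/K(T)}(a)\varphi$. This operation is transitive and has the
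following properties.
\begin{enumerate}
\item[(a)] The map $g_*\omega_Z\to\omega_T$ sends $g^*\varphi$ to
$(\deg g)\varphi$.
\item[(b)] Suppose that a prime divisor $E\subset Z$ dominates a prime divisor
$G\subset T$ along which $\varphi$ is regular. Then $g^*\varphi$ is regular
along $E$. Indeed $g$ is finite and flat over the generic point of $G$.
\item[(c)] If $g_K$ is an \'etale morphism of smooth $K$-varieties, then $g^*$
is the usual pull-back of differential forms of top degree.
\end{enumerate}
We also need Zariski's lemma \cite[Theorem 5.2]{Art2}. Let $w$ be a nontrivial
valuation of $K(T)$ with centre $y\in T$, whose residue field has
transcendence degree at least $\dim\cO_{T,y}-1$ over $k(y)$. The lemma says
that the centre of $w$ becomes a divisor after finitely many blow-ups of
centres. It has the following consequence.
\begin{enumerate}
\item[(d)] Let $Z\to T$ be any dominant morphism of models and $E\subset Z$ a
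prime divisor. The restriction $w$ of $\ord_E$ to $K(T)$ is either trivial or
a multiple of $\ord_G$, for a prime divisor $G$ on a model birational over
$T$.
\end{enumerate}
To see this, let $t$ be the transcendence degree of $K(Z)/K(T)$. By the
dimension formula, $k(E)$ has transcendence degree $\dim\cO_{T,y}-1+t$ over
$k(y)$. Its transcendence degree over the residue field of $w$ is at most $t$,
so the lemma applies.

For the rest of this section, $X$ is a Gorenstein model with canonical
singularities, $X_K$ is smooth and geometrically connected of dimension $n$,
and $\Omega$ is a generator of $\omega_X$. We write
$$
F=K(X),\qquad C=R\Gamma(X,\cO_X).
$$
Let $t$ be the coordinate of $\bP^1_X$, and let $H_0$, $H_\infty$ be the
divisors $t=0$, $t=\infty$.

\begin{lem}\label{regularity}
\begin{enumerate}
\item If $u:Z\to X$ is a dominant generically finite morphism of models, then
$u^*\Omega$ is regular.
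\item Let $h:W\to\bP^1_X$ be a dominant generically finite morphism of models,
and put $\psi=h^*(\Omega\wedge dt/t)$. Then $\psi$ is a section of
$\omega_W(h^*H_0+h^*H_\infty)$. It is regular along every prime divisor which
dominates neither $H_0$ nor $H_\infty$.
\end{enumerate}
\end{lem}

\head{Proof}
Assertion (1) follows from (b), (d) and the definition of canonical
singularities. In (2), the bound along the divisors which dominate $H_0$ or
$H_\infty$ follows from (b). By (b) and (d), it remains to show that
$\Omega\wedge dt/t$ is regular along every prime divisor
$G\ne H_0,H_\infty$ on a model birational over $\bP^1_X$.

By (d), the restriction of $\ord_G$ to $F$ has valuation ring
$V=\cO_{X',x}$, where $X'$ is birational over $X$ and $x$ has codimension at
most one. The section $\Omega$ is regular at $x$. The scheme $S=\bP^1_V$ is
regular of dimension at most two, the divisor $H=H_0+H_\infty$ on it is
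regular, and $\Omega\wedge dt/t$ is a section of $\omega_S(H)$.

The divisor $G$ appears after finitely many blow-ups of points of $S$. Let
$\pi:S'\to S$ be such a blow-up, with exceptional curve $E$, and let $H'$ be
the strict transform of $H$. Then $H'$ is regular and
$$
\omega_{S'}(H')=\pi^*(\omega_S(H))\otimes\cO((1-\mu)E),
$$
where $\mu\le1$ is the multiplicity of $H$ at the point. So our form is a
section of $\omega_{S'}(H')$. By induction it has no pole along $G$.
\qed

\medskip

Let $Z$ be a model with generic fibre of dimension $n$, equipped with two
$R$-morphisms $u_1,u_2:Z\to X$. By (\ref{duality}), a section
$\varphi\in H^0(Z,\omega_Z)$ defines a pairing
$$
\langle Z,\varphi\rangle:\ C\otimes_R^LC
\xrightarrow{\ u_1^*\cup u_2^*\ }R\Gamma(Z,\cO_Z)
\xrightarrow{\ \varphi\ }\omega_R^\bullet[-n].
$$
We put $u_j^*\Omega=0$ if $u_j$ is not dominant.

\begin{defn}\label{pairing}
For an $n$-dimensional subvariety $z$ of $X_K\times_KX_K$, let $Z$ be the
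normalization of its closure in $X\times_RX$, with the two projections
$u_1,u_2$. We set
$$
\Phi_j(z)=\langle Z,u_j^*\Omega\rangle\qquad(j=1,2),
$$
and extend $\Phi_j$ linearly to $n$-cycles.
\end{defn}

\noindent
By (a), for every $(Z,u_1,u_2)$ as above, $\langle Z,u_j^*\Omega\rangle$ is
the value of $\Phi_j$ on the cycle $(u_1,u_2)_*[Z_K]$.

\begin{prop}\label{chow}
The maps $\Phi_1$ and $\Phi_2$ factor through $\CH_n(X_K\times_KX_K)$.
\end{prop}

\head{Proof}
By symmetry we treat $\Phi_1$. It vanishes on subvarieties which do not
dominate the first factor. So it depends only on the induced zero-cycle on
$X_F$, the generic fibre of the first projection. It suffices to show that it
kills the divisor of a nonconstant function $\phi$ on an integral curve in
$X_F$.

Let $W$ be the normalization of the closure of the graph of $\phi$ in
$X\times_RX\times_R\bP^1_R$. Then $h=(u_1,\phi):W\to\bP^1_X$ is dominant and
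generically finite. Consider the Cartier divisor $E=h^*H_0+h^*H_\infty$. The
complex $\omega_E^\bullet$ lies in degrees $\ge-n$, and a section of
$\omega_E={\mathcal H}^{-n}(\omega_E^\bullet)$ is determined by its germs at
the generic points of $E$. The triangle
$\omega_E^\bullet\to\omega_W^\bullet\to\omega_W^\bullet(E)$ gives an exact
sequence
\begin{equation}\label{residue}
H^0(W,\omega_W(E))\xrightarrow{\rm res}H^0(E,\omega_E)\longrightarrow
\Hom_R\bigl(R\Gamma(W,\cO_W),\omega_R^\bullet[-n]\bigr).
\end{equation}

Let $Z_i$ be the normalizations of the components of $E$ which dominate $X$
under $u_1$, and let $e_i=\ord_{Z_i}(\phi)$. Let
$\rho_i\in H^0(E,\omega_E)$ be the image of
$u_1^*\Omega\in H^0(Z_i,\omega_{Z_i})$. We claim that the section $\psi$ of
Lemma \ref{regularity} satisfies
$$
{\rm res}(\psi)=\pm\sum_i e_i\rho_i .
$$
At the generic point of a component of $E$ which does not dominate $X$, both
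sides vanish, the left one by Lemma \ref{regularity} (2).

Over the generic point of $H_0$, the morphism $h$ is finite and flat. Let $A$
be the finite $F$-algebra of its fibre. There $\omega_E$ is
$\Hom_F(A,F\Omega)$, and the residue of $\psi$ is the map
$a\mapsto\Tr_{A/F}(a)\Omega$, up to a sign which depends only on conventions.
A composition series of $A$ gives
$$
\Tr_{A/F}(a)=\sum_{e_i>0}e_i\Tr_{K(Z_i)/F}(a|_{Z_i}).
$$
The same holds over $H_\infty$, where $dt/t$ has the opposite residue. This
proves the claim.

By (\ref{residue}), the functional $\sum e_i\rho_i$ vanishes on
$R\Gamma(W,\cO_W)$. Composing with $u_1^*\cup u_2^*$, we find
$\sum e_i\langle Z_i,u_1^*\Omega\rangle=0$. This sum is the value of $\Phi_1$
on the divisor of $\phi$.
\qed

\section{Correspondences and higher direct images}

We first isolate the formal part of the proof of Theorem \ref{main}. The ring
$R$ and the functor $D$ are as in Section 2. All complexes of $R$-modules are
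bounded, with finitely generated cohomology.

\begin{lem}\label{reduction}
Let $C$ be a complex with endomorphisms $a_0,\dots,a_n$ in the derived
category whose sum is the identity. Assume that each $a_s$ factors through a
complex in degrees $\le s$, and also through $D(P)[-n]$ for a complex $P$ in
degrees $\le n-s$. Then $C\cong\bigoplus H^s(C)[-s]$, and each $H^s(C)$ is
zero or maximal Cohen--Macaulay.
\end{lem}

\head{Proof}
The complex $Q_s=D(P)[-n]$ lies in degrees $\ge s$. By local duality,
\begin{equation}\label{depth}
H^j_{\mathfrak m}(Q_s)=0\qquad(j<s+\dim R).
\end{equation}
The two factorizations show that $a_s$ acts as zero on $H^j(C)$ for $j\ne s$.
Hence $H^j(C)=0$ unless $0\le j\le n$, and $a_s$ acts as the identity on
$H^s(C)$.

Since $Q_s$ lies in degrees $\ge s$, the composite $\tau_{\le s}C\to C\to Q_s$
factors through $H^s(C)[-s]$. We obtain a morphism
$$
H^s(C)[-s]\longrightarrow Q_s\longrightarrow C
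$$
which induces the identity on $H^s$. The sum of these morphisms is an
isomorphism. In particular $H^s(C)[-s]$ is a retract of $Q_s$. By
(\ref{depth}), $H^j_{\mathfrak m}(H^s(C))=0$ for $j<\dim R$.
\qed

\medskip

The required endomorphisms are supplied by the next proposition.

\begin{prop}\label{key}
In the situation of Theorem \ref{main}, suppose that $B=\Spec R$ is local of
positive dimension and that $\omega_X$ has a generator $\Omega$. Then
$C=R\Gamma(X,\cO_X)$ satisfies the assumptions of Lemma \ref{reduction}.
\end{prop}

\head{Proof}
Let $p$ be the residue characteristic of $R$. Put
$\Lambda={\mathbb Z}_{(p)}$ if $p>0$ and $\Lambda={\mathbb Q}$ if $p=0$. Then
$R$ is a $\Lambda$-algebra. Since $n!$ divides $d$, the integer $(n+1)!$ is a
unit of $\Lambda$.

\head{Step 1}
We choose a polarization and a flag. Let $L$ be the given line bundle and $H$
an ample one. We replace $L$ by $L\otimes H^{\otimes N}$, where $N$ is large
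and is divisible by $p$ if $p>0$. Then $L$ is ample, and its degree $d$ is
still a unit of $\Lambda$.

There are closed subschemes
$$
X=Y_n\supset Y_{n-1}\supset\dots\supset Y_0
$$
such that the closed fibre of $Y_j$ has dimension at most $j$, and $Y_{j-1}$
is cut out in $Y_j$ by a section of $L^{\otimes l_j}$ with
$l_j\in\Lambda^\times$. Indeed, choose a closed point on each component of the
closed fibre of $Y_j$. For every sufficiently large $l$, some section of
$L^{\otimes l}$ vanishes at none of these points. The induction starts because
$f$ is equidimensional. All fibres of $Y_j$ have dimension at most $j$, so
\begin{equation}\label{amplitude}
P_j=R\Gamma(Y_j,\cO_{Y_j})\quad\mbox{lies in degrees}\ \le j .
\end{equation}

\head{Step 2}
We choose an origin. The variety $X_K$ has a zero-cycle of degree $d$. So it
has a closed point whose degree is a unit of $\Lambda$, and it becomes an
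Abelian variety over the residue field of that point. A translate $t_x^*L$ is
symmetric if and only if
$$
2\phi_L(x)=[-1]^*L\otimes L^{-1},
$$
where $\phi_L(x)=t_x^*L\otimes L^{-1}$. The isogeny $2\phi_L$ has degree
$4^n(d/n!)^2\in\Lambda^\times$. Hence this equation has a solution over an
extension whose degree is a unit.

Moving the origin, we obtain a finite extension $K'/K$, of degree
$c\in\Lambda^\times$, such that $A=X_{K'}$ is an Abelian variety on which $L$
is symmetric. The extension $K'/K$ is separable. Let $\theta=c_1(L|_A)$. Since
$K$ is infinite, Theorem \ref{origin} gives
\begin{equation}\label{point}
\theta^n=d\,[0]\quad\mbox{in }\CH_0(A)\otimes\Lambda .
\end{equation}

Let $\mu_m:A\times_{K'}A\to A$ be the map $(x,y)\mapsto mx-y$. Then
$\Gamma_m=\mu_m^*[0]$ is the graph of multiplication by $m$. Let $\theta_1$
and $\theta_2$ be the pull-backs of $\theta$ by the two projections, and put
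$\ell=\mu_1^*\theta-\theta_1-\theta_2$. As $\theta$ is symmetric, the theorem
of the cube gives $\mu_m^*\theta=m^2\theta_1+m\ell+\theta_2$. So (\ref{point})
implies
\begin{equation}\label{graph}
d\,\Gamma_m=(m^2\theta_1+m\ell+\theta_2)^n
\quad\mbox{in }\CH_n(A\times_{K'}A)\otimes\Lambda .
\end{equation}

\head{Step 3}
We compare $\Phi_1$ and $\Phi_2$. By Proposition \ref{chow}, we may apply
them to $\CH_n(A\times_{K'}A)\otimes\Lambda$, after pushing forward to
$X_K\times_KX_K$. The map $\Phi_j$ kills every multiple of $\theta_j$, because
such a class is supported over a divisor of the $j$-th factor. Thus
(\ref{graph}) gives
\begin{equation}\label{two}
\begin{split}
d\,\Phi_1(\Gamma_m)&=\Phi_1\bigl((m\ell+\theta_2)^n\bigr),\\
d\,\Phi_2(\Gamma_m)&=m^n\,\Phi_2\bigl((m\theta_1+\ell)^n\bigr).
\end{split}
\end{equation}

Now let $1\le m\le n+1$, so that $m\in\Lambda^\times$. The two maps
$u_1,u_2:\Gamma_m\cong A\to X_K$ are \'etale, and $u_2=u_1\circ[m]$. The
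$n$-form $u_1^*\Omega$ on $A$ is regular, hence translation invariant. By
property (c) of Section 2, $u_2^*\Omega=m^nu_1^*\Omega$. This equality holds
on any model of $\Gamma_m$, since its canonical sheaf is torsion free.
Therefore
$$
\Phi_2(\Gamma_m)=m^n\,\Phi_1(\Gamma_m).
$$
Combining this with (\ref{two}) and cancelling $m^n$, we get
$$
\Phi_1\bigl((m\ell+\theta_2)^n\bigr)=\Phi_2\bigl((m\theta_1+\ell)^n\bigr)
\qquad(1\le m\le n+1).
$$
Both sides are polynomials in $m$ of degree at most $n$, with coefficients in
an $R$-module. The Vandermonde determinant of $1,\dots,n+1$ is a unit, so the
coefficients agree. We may thus define
\begin{equation}\label{beta}
\beta_s=\binom ns\Phi_1(\ell^{s}\theta_2^{n-s})
=\binom ns\Phi_2(\theta_1^{s}\ell^{n-s})\qquad(0\le s\le n).
\end{equation}
Let $\Delta$ be the diagonal of $X_K$. For $m=1$, formula (\ref{two}) reads
\begin{equation}\label{sum}
\beta_0+\dots+\beta_n=cd\,\Phi_1(\Delta).
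\end{equation}

\head{Step 4}
We construct the endomorphisms. A pairing
$\beta:C\otimes^LC\to\omega_R^\bullet[-n]$ has an adjoint
$\beta^\flat:C\to D(C)[-n]$, whose source we take to be the second variable.
Since $X$ is Gorenstein, $\Omega$ identifies $\cO_X[n]$ with
$\omega_X^\bullet$. Hence $\Phi_1(\Delta)^\flat$ is the isomorphism of
Grothendieck duality. Put
$$
a_s=\bigl(cd\,\Phi_1(\Delta)^\flat\bigr)^{-1}\circ\beta_s^\flat .
$$
The sum of the $a_s$ is the identity by (\ref{sum}).

By Step 1, the class $\ell^s\theta_2^{n-s}$ is a $\Lambda$-linear combination
of subvarieties whose second projections lie in $Y_s$. For the corresponding
models in Definition \ref{pairing}, $u_2$ factors through $Y_s$. So the first
expression in (\ref{beta}) shows that $\beta_s^\flat$ factors through the
restriction $C\to P_s$.

In the same way, $\theta_1^s\ell^{n-s}$ is a combination of subvarieties whose
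first projections lie in $Y_{n-s}$. So the second expression shows that
$\beta_s^\flat$ factors through $D(P_{n-s})[-n]\to D(C)[-n]$. In view of
(\ref{amplitude}), the proposition follows.
\qed

\head{Proof of Theorem \ref{main}}
We may assume that $B=\Spec R$ is local of positive dimension. If $r=1$, the
theorem follows from Proposition \ref{key} and Lemma \ref{reduction}.

In general, a trivialization of $\omega_X^{\otimes r}$ defines a finite
\'etale cover $g:X'\to X$ with
$g_*\cO_{X'}\cong\bigoplus_{j=0}^{r-1}\omega_X^{\otimes j}$ and
$\omega_{X'}\cong\cO_{X'}$. The scheme $X'$ is normal and Gorenstein. It has
canonical singularities by (b) and (d) of Section 2. Since $\omega_X$ is
trivial on $X_K$, the cover $X'_K\to X_K$ is induced by a finite \'etale
$K$-algebra.

Let $R'=H^0(X',\cO_{X'})$. It is a finite product of normal domains, each
finite over $R$. Over each local ring of $R'$, the scheme $X'$ satisfies the
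assumptions of the theorem with $r=1$ and the same $d$. Hence the modules
$H^i(X',\cO_{X'})$ are maximal Cohen--Macaulay over $R'$, and so over $R$. The
complex $R\Gamma(X',\cO_{X'})$ splits, because it does so at each maximal
ideal of $R'$. Both properties pass to the direct summands $R\Gamma(X,\cO_X)$
and $R\Gamma(X,\omega_X)$. The assertion on $B$ is the case $i=0$.
\qed

\head{Proof of Corollary \ref{wild}}
A maximal Cohen--Macaulay module over a regular local ring is free. The
morphism $f$ is flat, since it is equidimensional and $X$ is Cohen--Macaulay.
As all the $R^if_*\cO_X$ are locally free, they commute with base change.
Their ranks are computed on the generic fibre.

By \cite[Theorem 7.3]{Art1}, $\Pic_{X/B}$ is then an algebraic space locally
of finite type over $B$. By semicontinuity along the unit section, its fibre
at $b$ has dimension at least $n$. The tangent space $H^1(X_b,\cO_{X_b})$ has
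dimension $n$, so this fibre is a smooth group scheme of dimension $n$.
\qed

\head{Proof of Theorem \ref{lagrangian}}
The form $\sigma^n$ generates $\omega_X$. By Theorem \ref{main} the sheaves
$R^if_*\cO_X$ are reflexive, so we may assume that $B$ is smooth. We use
contraction with a polarization, which is familiar from the complex case (see
\cite{Sch}). As in \cite{Ma}, the top exterior power controls all the others.

For a local $1$-form $\alpha$ on $B$, let $\xi_\alpha$ be the vector field
with $\sigma(\xi_\alpha,\cdot)=f^*\alpha$. Let $L$ be the given line bundle.
The class $c_1(L)\in H^1(X,\Omega_X^1)$ gives a morphism
$f^*\Omega^1_B\to T_X\to\cO_X[1]$, and by adjunction a morphism
$\Theta_1:\Omega^1_B[-1]\to Rf_*\cO_X$. Since $n!$ is invertible, cup product
and antisymmetrization, as in \cite{DI}, give morphisms
$$
\Theta_i:\Omega^i_B[-i]\longrightarrow Rf_*\cO_X\qquad(0\le i\le n).
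$$
Let $\alpha_1,\dots,\alpha_n$ be a local basis of $\Omega^1_B$, and let
$\gamma_j\in R^1f_*\cO_X$ be the image of $\alpha_j$. Then
${\mathcal H}^i(\Theta_i)$ sends each exterior product of the $\alpha_j$ to
the corresponding cup product of the $\gamma_j$. We must show that it is an
isomorphism.

The section $v=\sigma^n/(n!\,\alpha_1\wedge\dots\wedge\alpha_n)$ generates
$\omega_{X/B}$. Let $\tau:R^nf_*\cO_X\to\cO_B$ be multiplication by $v$
followed by the trace. Since $X_\eta$ is smooth and Lagrangian, the
$\xi_{\alpha_j}$ form a basis of its tangent bundle. Let
$\epsilon_1,\dots,\epsilon_n$ be the dual basis of $1$-forms. On $X_\eta$ we
have
$$
v=\pm\,\epsilon_1\wedge\dots\wedge\epsilon_n,\qquad
c_1(L)=\pm\sum_j\gamma_j\otimes\epsilon_j .
$$
Taking the trace of $c_1(L)^n$, we find
$\tau(\gamma_1\cdots\gamma_n)=\pm d/n!$, which is a unit.

It follows that the pairing
$$
\Omega_B^i\otimes\Omega_B^{n-i}\longrightarrow
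R^if_*\cO_X\otimes R^{n-i}f_*\cO_X\longrightarrow
R^nf_*\cO_X\xrightarrow{\ \tau\ }\cO_B
$$
is perfect. Hence ${\mathcal H}^i(\Theta_i)$ is locally a split injection. Its
source and target both have rank $\binom ni$, and the target is torsion free.
So it is an isomorphism.
\qed

\head{Proof of Corollary \ref{projective}}
By Theorem \ref{lagrangian} and the projection formula,
$$
H^q(X,f^*\cO(m))\cong\bigoplus_{i}H^{q-i}(\bP^n,\Omega^i_{\bP^n}(m)).
$$
Bott's formula holds in every characteristic. For $m=0$ it gives the first
assertion. For $m=1$ it shows that $f^*\cO(1)$ has no higher cohomology. Hence
its $n+1$ sections lift to every flat proper deformation of the pair. The
lifts have no common zero, because they have none on the closed fibre. They
define the required extension of $f$.
\qed

\section{Zero-cycles on Abelian varieties over an arbitrary field}

It remains to prove the identity (\ref{point}).

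\begin{thm}\label{origin}
Let $A$ be an Abelian variety of dimension $n$ over an infinite field $K$. Let
$\theta$ be the class of a symmetric ample line bundle, and put
$d=\deg\theta^n$. Let $\Lambda$ be ${\mathbb Q}$, or ${\mathbb Z}_{(p)}$ for a
prime $p$ not dividing $(n+1)d$. Then
$$
\theta^n=d\,[0]\quad\mbox{in }\CH_0(A)\otimes\Lambda .
$$
\end{thm}

\head{Remark 5}
For $\Lambda={\mathbb Q}$ this is a standard consequence of the Fourier
transform \cite{Be}. For Fourier theory with bounded denominators, see
\cite{HHL}. The direct argument below needs only the primes up to $n+1$ and
those dividing $d$ to be inverted.

\medskip

We write $*$ for the Pontryagin product on $\CH_0(A)$, whose unit is $[0]$,
and we put $o=\theta^n$.

\begin{lem}\label{idempotent}
We have $o*o=d\,o$ in $\CH_0(A)\otimes\Lambda$.
\end{lem}

\head{Proof}
Let $x$ be a point of $A$ with values in a finite extension of $K$, and put
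$\delta=t_{x*}\theta-\theta$. Over that extension, the theorem of the square
gives
$$
o*[mx]=(t_{mx})_*\theta^n=(\theta+m\delta)^n\qquad(m\in{\mathbb Z}).
$$
We push this forward to $A$ and sum over the points of a cycle representing
$o$. We see that $q(m)=o*[m]_*o$ is a polynomial in $m$ of degree at most $n$,
with coefficients in $\CH_0(A)$.

Since $\theta$ is symmetric, $[m]^*o=m^{2n}o$. Also $[m]_*[m]^*o=m^{2n}o$.
Hence $[m]_*o=o$ in $\CH_0(A)\otimes\Lambda$ for $m\in\Lambda^\times$. As $n!$
divides $d$, this applies to $m=1,\dots,n+1$, and the Vandermonde determinant
of these integers is a unit. So $q$ is constant, and $o*o=q(1)=q(0)=d\,o$.
\qed

\medskip

The next lemma is an integral version of a nilpotence statement in the spirit
of \cite{Bl,Vo}. Its proof uses Dold's splitting of symmetric products
\cite{Do}.

\begin{lem}\label{nilpotent}
Let $T\subset A$ be a smooth geometrically connected closed curve of genus $g$
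which contains the origin. Let $z$ be a zero-cycle of degree zero on $T$. Then
$z^{*N}=0$ in $\CH_0(A)$ for $N>2g$.
\end{lem}

\head{Proof}
Denote the origin by $e\in T(K)$. The symmetric products $T^{(N-1)}$ and
$T^{(N)}$ are projective bundles over the Jacobian of $T$. Hence the map
$i:T^{(N-1)}\to T^{(N)}$ which adds $e$ induces an isomorphism on $\CH_0$.

Define $s_j,t_j:T^{(j)}\times T^{(N-j)}\to T^{(N)}$ by
$$
s_j(E,E')=E+E',\qquad t_j(E,E')=E+(N-j)e .
$$
The morphism $s_j$ is finite and flat. So the operator
$$
\varepsilon=\sum_{j=0}^N(-1)^{N-j}\,t_{j*}s_j^*
$$
acts on the zero-cycles of $T^{(N)}$ and preserves rational equivalence.

Over $\overline K$, the zero-cycles of $T^{(N)}$ are the homogeneous
polynomials of degree $N$ in the variables $[x]$, $x\in T(\overline K)$. In
these terms
$$
\varepsilon([x_1]\cdots[x_N])=([x_1]-[e])\cdots([x_N]-[e]).
$$
Thus $\varepsilon$ is the substitution $[x]\mapsto[x]-[e]$. It kills the image
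of $i_*$. It fixes the cycle $z^N$, because $z$ has degree zero. These are
identities of cycles, so they already hold over $K$.

Since $i_*$ is surjective on Chow groups, $\varepsilon$ is zero on
$\CH_0(T^{(N)})$. Therefore $z^N=\varepsilon(z^N)$ is rationally trivial. Its
image under the sum map $T^{(N)}\to A$ is $z^{*N}$.
\qed

\head{Proof of Theorem \ref{origin}}
Choose a large integer $l\in\Lambda^\times$. By Bertini's theorem \cite{KA},
there are $n-1$ members of $|l\theta|$ which cut out a smooth geometrically
connected curve $T$ through the origin. If $n=1$ we take $T=A$. The class
$l^{n-1}o$ is the push-forward of $\theta|_T$.

Put $z=d\,[0]-o$. Then $l^{n-1}z$ comes from a zero-cycle of degree zero on
$T$. By Lemma \ref{nilpotent}, $z^{*N}=0$ in $\CH_0(A)\otimes\Lambda$ for
large $N$. On the other hand, Lemma \ref{idempotent} gives $z*z=d\,z$, and
hence $z^{*N}=d^{N-1}z$. Since $d$ is a unit, $z=0$.
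\qed

\begin{thebibliography}{99}

\bibitem{Ar} D.~Arinkin, {\it Cohomology of line bundles on compactified
Jacobians}, Math. Res. Lett. {\bf 18} (2011).

\bibitem{Art1} M.~Artin, {\it Algebraization of formal moduli I}, in Global
Analysis, Univ. Tokyo Press, 1969.

\bibitem{Art2} M.~Artin, {\it N\'eron models}, in Arithmetic Geometry,
Springer, 1986.

\bibitem{Be} A.~Beauville, {\it Sur l'anneau de Chow d'une vari\'et\'e
ab\'elienne}, Math. Ann. {\bf 273} (1986).

\bibitem{Bl} S.~Bloch, {\it Some elementary theorems about algebraic cycles on
Abelian varieties}, Invent. Math. {\bf 37} (1976).

\bibitem{BM} E.~Bombieri and D.~Mumford, {\it Enriques' classification of
surfaces in char.~$p$, II}, in Complex Analysis and Algebraic Geometry,
Iwanami Shoten, 1977.

\bibitem{CR1} A.~Chatzistamatiou and K.~R\"ulling, {\it Higher direct images
of the structure sheaf in positive characteristic}, Algebra Number Theory
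{\bf 5} (2011).

\bibitem{CR2} A.~Chatzistamatiou and K.~R\"ulling, {\it Vanishing of the
higher direct images of the structure sheaf}, Compos. Math. {\bf 151} (2015).

\bibitem{DI} P.~Deligne and L.~Illusie, {\it Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. {\bf 89} (1987).

\bibitem{Do} A.~Dold, {\it Decomposition theorems for $S(n)$-complexes}, Ann.
of Math. {\bf 75} (1962).

\bibitem{FC} G.~Faltings and C.-L.~Chai, {\it Degeneration of Abelian
Varieties}, Springer, 1990.

\bibitem{Ha} R.~Hartshorne, {\it Residues and Duality}, Lecture Notes in Math.
{\bf 20}, Springer, 1966.

\bibitem{HHL} J.~Hasan, H.~Hassan, M.~Lin, M.~Manivel, L.~McBeath and
B.~Moonen, {\it Integral aspects of Fourier duality for abelian varieties},
preprint (2024).

\bibitem{Hi} N.~Hitchin, {\it Stable bundles and integrable systems}, Duke
Math. J. {\bf 54} (1987).

\bibitem{KU} T.~Katsura and K.~Ueno, {\it On elliptic surfaces in
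characteristic $p$}, Math. Ann. {\bf 272} (1985).

\bibitem{KA} S.~Kleiman and A.~Altman, {\it Bertini theorems for hypersurface
sections containing a subscheme}, Comm. Algebra {\bf 7} (1979).

\bibitem{Ko1} J.~Koll\'ar, {\it Higher direct images of dualizing sheaves I},
Ann. of Math. {\bf 123} (1986).

\bibitem{Ko2} J.~Koll\'ar, {\it Higher direct images of dualizing sheaves II},
Ann. of Math. {\bf 124} (1986).

\bibitem{Ku} K.~K\"unnemann, {\it A Lefschetz decomposition for Chow motives
of abelian schemes}, Invent. Math. {\bf 113} (1993).

\bibitem{LT} J.~Lipman and B.~Teissier, {\it Pseudo-rational local rings and a
theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan
Math. J. {\bf 28} (1981).

\bibitem{Ma} D.~Matsushita, {\it Higher direct images of dualizing sheaves of
Lagrangian fibrations}, Amer. J. Math. {\bf 127} (2005).

\bibitem{MRV} M.~Melo, A.~Rapagnetta and F.~Viviani, {\it Fourier--Mukai and
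autoduality for compactified Jacobians I}, J. Reine Angew. Math. {\bf 755}
(2019).

\bibitem{Mu} T.~Murayama, {\it Relative vanishing theorems for
${\mathbb Q}$-schemes}, Algebr. Geom. {\bf 12} (2025).

\bibitem{Ni} N.~Nitsure, {\it Moduli space of semistable pairs on a curve},
Proc. London Math. Soc. {\bf 62} (1991).

\bibitem{Ou} W.~Ou, {\it Lagrangian fibrations on symplectic fourfolds}, J.
Reine Angew. Math. {\bf 746} (2019).

\bibitem{Ra} M.~Raynaud, {\it Sp\'ecialisation du foncteur de Picard}, Publ.
Math. IH\'ES {\bf 38} (1970).

\bibitem{Sch} C.~Schnell, {\it Hodge theory and Lagrangian fibrations on
holomorphic symplectic manifolds}, arXiv:2303.05364.

\bibitem{Vo} V.~Voevodsky, {\it A nilpotence theorem for cycles algebraically
equivalent to zero}, Internat. Math. Res. Notices (1995).

\end{thebibliography}

\end{document}
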